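\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Asymptotic Expansions of Gaussian and Laguerre Ensembles\\ at the Soft Edge by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bornemann found that the soft-edge corrections to the gap-probability generating functions of the Gaussian and Laguerre ensembles are linear combinations of derivatives of the limit, with rational polynomial coefficients that do not involve the generating variable. His proof covers the unitary ensembles up to order ten and uses Painlev\'e~II and computer algebra. We give a short elementary proof that works to all orders. The generating function is written as a series of contour integrals; Taylor's theorem gives the expansion, and integration by parts gives the form of its terms. The same method, applied to a Pfaffian series, proves the orthogonal and symplectic cases without the two hypotheses on which they have rested. All estimates are uniform in the Wishart parameter.
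\end{abstract}

\section{Introduction}

\subsection{Generating functions and their limits}
Let $N(x)$ count the levels above $x$ in an $n$-dimensional Gaussian or Laguerre ensemble with $\beta=1,2,4$. The weights, and the Wishart parameter $p>n-1$ of the Laguerre case, are specified in Appendix~\ref{app:ens}. We study
\[
E_{\beta,n}(x;\xi)=\E\,(1-\xi)^{N(x)}
\]
near the largest level. Its limits there are built from the kernels
\[
K_{\Ai}(x,y)=\int_0^\infty\Ai(x+u)\Ai(y+u)\,du,\qquad V_{\Ai}(x,y)=\tfrac12\Ai\bigl(\tfrac{x+y}2\bigr).
\]
Namely, $F_2(s;\xi)=\det(I-\xi K_{\Ai})|_{L^2(s,\infty)}$ and, with $\Phi(s;\eta)=\det(I-\eta V_{\Ai})|_{L^2(s,\infty)}$,
\begin{equation}\label{eq:F14}
\begin{aligned}
F_1(s;\xi)&=\frac{\Phi(s;\eta)+\Phi(s;-\eta)}2+\xi\,\frac{\Phi(s;\eta)-\Phi(s;-\eta)}{2\eta},&\quad \eta^2&=\xi(2-\xi),\\
F_4(s;\xi)&=\frac{\Phi(s;\eta)+\Phi(s;-\eta)}2,&\eta^2&=\xi.
\end{aligned}
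\end{equation}
These formulas go back to Dieng and Forrester \cite{Dieng,For06}; here they serve as definitions.

\subsection{Asymptotic expansions}
We use the scaling of \cite{B3}. In the Gaussian case it is
\[
\mu_n=\sqrt{2n},\qquad \sigma_n=2^{-1/2}n^{-1/6},\qquad h_n=\tfrac14n^{-2/3},\qquad\tau_n=0,
\]
and in the Laguerre case
\begin{gather*}
\mu_n=(\sqrt n+\sqrt p)^2,\qquad \sigma_n=(\sqrt n+\sqrt p)\bigl(n^{-1/2}+p^{-1/2}\bigr)^{1/3},\\
h_n=\tfrac14\bigl(n^{-1/2}+p^{-1/2}\bigr)^{4/3},\qquad \tau_n=4\sqrt{np}/\mu_n .
\end{gather*}
Thus $0\le\tau_n\le1$, and $h_n\asymp n^{-2/3}$ uniformly in $p$. Let $n'=n-\frac12,\ n,\ 2n+\frac12$ for $\beta=1,2,4$, respectively. A substitution made in the index $n$ is always made in $p$ as well.

\begin{Theorem}\label{thm:main}
For $\beta=1,2,4$ there are polynomials $P_{\beta,j,k}\in\Q[s,\tau]$, independent of $\xi$ and with $P_{1,j,k}=P_{4,j,k}$, such that for every integer $m\ge0$, as $n\to\infty$,
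\begin{equation}\label{eq:main}
E_{\beta,n}(\mu_{n'}+\sigma_{n'}s;\xi)=F_\beta(s;\xi)+\sum_{j=1}^m h_{n'}^j\sum_{k=1}^{2j}P_{\beta,j,k}(s,\tau_{n'})\,\partial_s^kF_\beta(s;\xi)+h_{n'}^{m+1}O(e^{-2s}).
\end{equation}
The estimate is uniform for $s$ bounded from below, for bounded complex $\xi$, and for all $p>n-1$. It remains so after any fixed number of differentiations in $s$ and $\xi$.
\end{Theorem}

This contains the main result of \cite{B3}. There, it is proved for $\beta=2$, $m\le10$ and $0\le\xi\le1$, with $\tau_n$ bounded away from zero in the Laguerre case; the restrictions on $m$ and $\tau_n$ are conjectured to be unnecessary. For $\beta=1,4$ it is derived, under the same restrictions and with remainder $h_{n'}^{m+1}O(e^{-s})$, from two hypotheses. As noted in \cite{B3}, differentiation in $\xi$ transfers \eqref{eq:main} to the law of the $k$-th largest level and to similar statistics.

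\subsection{The method}
For $\beta=2$, the proof in \cite{B1,B3} has four stages. Uniform expansions of the Hermite and Laguerre functions are inserted into the Christoffel--Darboux kernel, and the corrections are checked to have finite rank. Perturbation theory turns them into minors of resolvent quantities. The Tracy--Widom theory expresses those minors through a Painlev\'e~II transcendent. Finally, overdetermined linear systems are solved by computer, one order at a time.

We need none of these stages. In Section~\ref{sec:U} the generating function is written exactly as a series of contour integrals that depends smoothly and evenly on $h_n^{1/2}$. Its Taylor coefficients are the series for $F_2$, with polynomials in the power sums $T_l$ of the integration variables inserted. Integration by parts removes every $T_l$ except $T_1$, and inserting $T_1$ amounts to applying $-\partial_s$. This is done in the same way in each term of the series, which is why the coefficients do not depend on $\xi$.

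Section~\ref{sec:U} is the whole proof for $\beta=2$. Section~\ref{sec:O} is needed only for $\beta=1,4$, the cases left conditional in \cite{B3}. Besides standard facts on orthogonal polynomials and the determinantal form of $E_{2,n}$, the results we quote are stated in the appendices.

\subsection{Related work}
First corrections for $\beta=2$ were found by Choup \cite{Choup} and by Forrester and Trinh \cite{FT}, and convergence rates for $\beta=1$ by Johnstone and Ma \cite{JM,Ma}. Linear expressions in the derivatives of $F_2$ were observed by Shinault and Tracy \cite{ST} and developed systematically by Bornemann \cite{B1,B3}; for the level densities see \cite{B2,FRS}. Liu, Mao and Zhang \cite{LMZ} use Riemann--Hilbert analysis to show that the law of the largest level has a full expansion for a class of unitary ensembles containing the GUE, and they obtain the linear form of its first correction. Alexander and Bornemann \cite{AB} automate the Tracy--Widom calculus; the linear form is still an ansatz there, confirmed order by order. We know of no earlier proof of the linear form to all orders, nor of the hypotheses for $\beta=1,4$.

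Our tools are known ones. Double contour integrals for the kernels appear in \cite{Joh,BBP}, and contour integrals were used for first corrections in \cite{GFF,FT}. Series with Cauchy determinants are common in integrable probability, see, e.g., \cite{Liu}. The identities obtained by integration by parts are loop equations, or Virasoro constraints \cite{Kostov}; Adler, Shiota and van Moerbeke \cite{ASvM} used constraints of this kind for the Airy determinant. In Section~\ref{sec:O}, the passage from orthogonality to skew-orthogonality is a form of the one in \cite{AFNM}, the alternating signs are akin to the spin variables of Tribe and Zaboronski \cite{TZ}, and the cancellation criterion in Lemma~\ref{lem:R} is Pragacz's \cite{Pragacz}.

\section{Unitary ensembles}\label{sec:U}

We begin with the algebra, which will be used twice. Let $T_1,T_2,\dots$ be indeterminates and $T_0=0$. Give $T_l$ the \emph{degree} $l$ and the \emph{weight} $\max(1,l-3)$, both additive on monomials. Let $L_r$ be the derivation with $L_rT_l=l\,T_{l+r}$.

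\begin{Lemma}\label{lem:red}
Let $Q\mapsto\br Q$ be a linear map from $\Q[T_1,T_2,\dots]$ to smooth functions of $s$. Suppose that $\br{T_1^k}=(-\partial_s)^k\br1$ and that, for some $\theta\in\Q$, all $Q$ and all $r\ge-1$,
\begin{equation}\label{eq:loop}
\br{T_{r+3}Q}=s\br{T_{r+1}Q}-\theta\sum_{0<l<r}\br{T_lT_{r-l}Q}-\br{L_rQ}.
\end{equation}
Then every nonconstant monomial $Q$ of weight $\omega$ satisfies
\[
\br Q=\sum_{k=1}^\omega P_k(s)\,\partial_s^k\br1,
\]
with $P_k\in\Q[s]$ depending only on $Q$ and $\theta$. The same holds on $\Q[T_1,T_3,\dots]$ if \eqref{eq:loop} is assumed for even $r\ge0$, with the sum restricted to odd $l$.
\end{Lemma}

\begin{proof}
A monomial that is not a power of $T_1$ occurs on the left of \eqref{eq:loop}. The monomials on the right are nonconstant and have smaller degree. Their weight is no larger: $T_{r+1}$ and $T_lT_{r-l}$ weigh at most $\max(1,r)$, which is the weight of $T_{r+3}$, and $T_{l+r}$ weighs no more than $T_{r+3}T_l$. Now use induction on the degree.
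\end{proof}

Let $\cC$ be the contour $\re z=\max(1,|\im z|)$, oriented upwards. We write $[dz]$ for $dz/(2\pi i)$, or for a product of such factors, so that $\Ai(x)=\int_\cC e^{z^3/3-xz}[dz]$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta=2$]
Fix $s_0$, let $s\ge s_0$, and drop the index $n$ from the scaling parameters. Put $\varepsilon=h^{1/2}$ and $\delta=(\sqrt p-\sqrt n)/(\sqrt p+\sqrt n)$, with $\delta=1$ in the Gaussian case. Then $\tau=1-\delta^2$. Integrating along a straight segment, define
\begin{equation}\label{eq:f}
f_\varepsilon(z)=\int_0^z\frac{u^2\,du}{q(u)},\qquad
q(u)=\bigl(1+(1+\delta)\varepsilon u\bigr)\bigl(1-(1-\delta)\varepsilon u\bigr)=1+2\delta\varepsilon u-\tau\varepsilon^2u^2.
\end{equation}
Note that $-f_\varepsilon(-z)=f_{-\varepsilon}(z)$.

\medskip\emph{Step 1: An exact series.}
We have $E_{2,n}(x;\xi)=\det(I-\xi K)|_{L^2(x,\infty)}$, read as a Fredholm series, where $K(x,y)/w_2(x)$ is the reproducing kernel of the polynomials of degree $<n$ in $L^2(w_2)$. In the Gaussian and the Laguerre case, respectively, let
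\[
g(x)=\frac{e^{-x^2}}{\sqrt\pi},\quad M(u)=e^{u^2/4};\qquad\quad g(x)=\frac{x^{p-1}e^{-x}}{\Gamma(p)},\quad M(u)=(1-u)^{-p}.
\]
Thus $M(u)=\int e^{ux}g(x)\,dx$. If $e^{yv}/M(v)=\sum_jb_j(y)v^j$, then
\[
K(x,y)=\sum_{j<n}b_j(y)(-\partial_x)^jg(x).
\]
Indeed, the sum is $w_2(x)$ times a polynomial in $x$ of degree $<n$. Its integral against $e^{ux}$ is $M(u)\sum_{j<n}b_j(y)u^j=e^{uy}+O(u^n)$, which is the reproducing property.

Put $u_*=\mu$ in the Gaussian case and $u_*=(1-\delta)/2$ in the Laguerre case. For $\varepsilon\le\frac14$ and $x,y>\mu/2$ it follows that
\[
K(x,y)=\iint\frac{u^nM(u)}{v^nM(v)}\,\frac{e^{-xu+yv}}{u-v}\,[du][dv],\qquad u\in u_*+\cC/\sigma,\quad v\in u_*-\cC/\sigma,
\]
with both contours running upwards. To see this, close the $v$-contour to the left and take the residue at $0$. Then use the Laplace inversion formula for $g$, with its vertical line bent to the $u$-contour. The condition on $x,y$ supplies the decay needed for both deformations.

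The logarithmic derivative of $u^nM(u)e^{-\mu u}$ is
\[
\frac{(u-u_*)^2}{2u}\quad\text{(Gaussian)},\qquad \frac{\mu(u-u_*)^2}{u(1-u)}\quad\text{(Laguerre)}.
\]
We have $2\mu\sigma\varepsilon=2\mu\sigma^3=1$ in the first case, and $\sigma\tau\varepsilon=2$, $\tau\sigma^3=4\mu$ in the second. So in both cases $u^nM(u)e^{-\mu u}$ is a constant multiple of $e^{f_\varepsilon(z)}$ at $u=u_*+z/\sigma$. For large $n$ and $x,y\ge s_0$ this gives
\begin{equation}\label{eq:K}
\sigma K(\mu+\sigma x,\mu+\sigma y)=e^{\sigma u_*(y-x)}\iint_{\cC^2}\frac{e^{f_\varepsilon(z)-xz+f_{-\varepsilon}(w)-yw}}{z+w}\,[dz][dw].
\end{equation}
The prefactor cancels in determinants. In the $k$-th term of the Fredholm series, attach a variable $z_i$ to each row and a variable $w_j$ to each column; this produces $\det(1/(z_i+w_j))$. The integrations over $(s,\infty)$ produce $\prod_ie^{-s(z_i+w_i)}/(z_i+w_i)$. After symmetrizing in the $w_i$ we obtain
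\begin{equation}\label{eq:series}
E_{2,n}(\mu+\sigma s;\xi)=\sum_{k\ge0}\frac{(-\xi)^k}{k!^2}\int_{\cC^{2k}}\det\Bigl(\frac1{z_i+w_j}\Bigr)^2\prod_{i=1}^ke^{f_\varepsilon(z_i)+f_{-\varepsilon}(w_i)-s(z_i+w_i)}\,[dz][dw].
\end{equation}
At $\varepsilon=0$ the integral in \eqref{eq:K} is $K_{\Ai}(x,y)$, so the series becomes $F_2(s;\xi)$.

\medskip\emph{Step 2: Taylor's theorem.}
Regard $|\delta|\le1$ and $|\varepsilon|\le\varepsilon_0\le\frac14$ as free real parameters in the series. On every segment $[0,z]$ with $z\in\cC$, both factors of $q$ have modulus at least $\frac12$. Hence $f_\varepsilon(z)$ and each of its $\varepsilon$-derivatives are bounded on $\cC$ by a fixed polynomial in $|z|$. On the rays $z=re^{\pm i\pi/4}$ the term $2\delta\varepsilon z$ of $q$ drops out of the numerator of the real part:
\[
\frac d{dr}\re f_\varepsilon(z)=-\frac{r^2(1+\tau\varepsilon^2r^2)}{\sqrt2\,|q(z)|^2}\le-\frac{r^2}{15(1+\varepsilon_0^2r^2)}.
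\]
Here we used $|q|^2\le2(1+\tau\varepsilon^2r^2)^2+8\varepsilon^2r^2$. Choose $\varepsilon_0$ so that $1/(15\varepsilon_0^2)>|s_0|+2$. Since $\re z\ge1$ on $\cC$,
\[
\bigl|e^{f_\varepsilon(z)-sz}\bigr|\le Ce^{-2|z|}e^{-(s-s_0)}\qquad(z\in\cC).
\]
By Hadamard's inequality the squared determinant in \eqref{eq:series} has modulus at most $k^k$. A fixed number of derivatives in $\varepsilon$ and $s$ brings down a factor bounded by a polynomial in $\sum_i(|z_i|+|w_i|)$. So, for bounded $\xi$, any fixed derivative of the $k$-th term with respect to $\varepsilon,s,\xi$ is
\[
O\bigl(C^kk^kk!^{-2}e^{-2k(s-s_0)}\bigr).
\]
The series minus its first term $1$ is therefore smooth, and all its derivatives are $O(e^{-2s})$, uniformly in $\varepsilon$ and $\delta$. Exchanging $z$ and $w$ shows that it is even in $\varepsilon$. Taylor's theorem now gives an expansion in powers of $h=\varepsilon^2$, with the remainder and the differentiability claimed in Theorem~\ref{thm:main}.

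To describe its coefficients, put $T_l=\sum_iz_i^l-\sum_i(-w_i)^l$ and
\[
\br Q=\sum_{k\ge0}\frac{(-\xi)^k}{k!^2}\int_{\cC^{2k}}Q\,e^{T_3/3-sT_1}\det\Bigl(\frac1{z_i+w_j}\Bigr)^2[dz][dw].
\]
Then $\br1=F_2$ and $\br{T_1^k}=(-\partial_s)^kF_2$. By \eqref{eq:f}, the coefficient of $h^j$ is $\br{Q_j}$, where $Q_j$ is the coefficient of $\varepsilon^{2j}$ in
\begin{equation}\label{eq:Q}
\exp\sum_{r\ge1}\frac{c_r}{r+3}\,\varepsilon^rT_{r+3},\qquad\text{with}\qquad \sum_{r\ge0}c_rx^r=\frac1{1+2\delta x-\tau x^2}.
\end{equation}
Every monomial of $Q_j$ has weight $2j$. Since $c_r$ is a polynomial in $\delta$ of the same parity as $r$, the coefficients of $Q_j$ lie in $\Q[\delta^2]=\Q[\tau]$.

\medskip\emph{Step 3: Integration by parts.}
List $z_1,\dots,z_k,-w_1,\dots,-w_k$ as $\zeta_1,\dots,\zeta_{2k}$. Set $e_i=1$ for $i\le k$ and $e_i=-1$ for $i>k$, so that $T_l=\sum_ie_i\zeta_i^l$ and $T_0=0$. By Cauchy's formula \eqref{eq:cauchy}, the integrand of $\br Q$ is $QW$ with
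\[
W=e^{T_3/3-sT_1}\prod_{i<j}(\zeta_i-\zeta_j)^{2e_ie_j}.
\]
It is analytic near the contours and decays rapidly along them. Hence $\sum_i\partial_{\zeta_i}(\zeta_i^{r+1}QW)$ integrates to zero for $r\ge-1$. Because
\[
(r+1)\sum_i\zeta_i^r+\sum_{i\ne j}e_ie_j\frac{\zeta_i^{r+1}-\zeta_j^{r+1}}{\zeta_i-\zeta_j}=\sum_{l=0}^rT_lT_{r-l},
\]
this divergence equals
\[
\Bigl(L_rQ+\Bigl(T_{r+3}-sT_{r+1}+\sum_{0<l<r}T_lT_{r-l}\Bigr)Q\Bigr)W.
\]
The polynomial in front of $W$ is the same for every $k$. Summing over $k$ gives \eqref{eq:loop} with $\theta=1$, and Lemma~\ref{lem:red} yields
\[
\br{Q_j}=\sum_{k=1}^{2j}P_{2,j,k}(s,\tau)\,\partial_s^kF_2(s;\xi),\qquad P_{2,j,k}\in\Q[s,\tau].\qedhere
\]
\end{proof}

\begin{Remark}
The proof computes the polynomials. For example, $Q_1=\frac{1-\tau}8T_4^2+\frac{4-3\tau}5T_5$, and \eqref{eq:loop} gives
\[
\br{T_3}=-sF_2',\qquad\br{T_5}=-s^2F_2'-F_2'',\qquad\br{T_4^2}=-4s\br{T_3}-4\br{T_5}.
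\]
Hence $\br{Q_1}=\frac{1-2\tau}5s^2F_2'+\frac{\tau-3}{10}F_2''$, as in \cite[Table~1]{B3}.

The other entries of that table must agree with ours too, because the polynomials are unique. Indeed, write $F_2=\sum_k(-\xi)^kt_k(s)$. As $K_{\Ai}$ is positive and of infinite rank, $0<t_{k+1}\le t_1t_k$, while $t_1\to0$ as $s\to\infty$. So the $t_k$ are linearly independent, and no nonzero linear differential operator with polynomial coefficients annihilates them all.
\end{Remark}

\section{Orthogonal and symplectic ensembles}\label{sec:O}

\subsection{One generating function for both classes}
For the orthogonal ensemble of dimension $n$, let
\[
Z_n(x;\eta)=\E\prod_{j=1}^{N(x)}\bigl(1+(-1)^j\eta\bigr).
\]
The functions $E_{\pm,n}(x;\xi)$ of \cite{B3} are $Z_n(x;\pm\xi^{1/2})$. The product equals $(1-\eta^2)^k$ if $N(x)=2k$, and $(1-\eta)(1-\eta^2)^k$ if $N(x)=2k+1$. Together with the Forrester--Rains relation of Appendix~\ref{app:ens}, this gives, as in \cite{B3},
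\begin{equation}\label{eq:E14}
\begin{aligned}
E_{1,n}(x;\xi)&=\frac{Z_n(x;\eta)+Z_n(x;-\eta)}2+\xi\,\frac{Z_n(x;\eta)-Z_n(x;-\eta)}{2\eta},&\quad\eta^2&=\xi(2-\xi),\\
E_{4,n}(x;\xi)&=\frac{Z_{2n+1}(x;\eta)+Z_{2n+1}(x;-\eta)}2,&\eta^2&=\xi.
\end{aligned}
\end{equation}
In view of \eqref{eq:F14}, it suffices to expand $Z_n$ in derivatives of $\Phi$.

We first derive an exact series. Use the coordinate $y=x$ in the Gaussian case and $y=\log x$ in the Laguerre case; primes and integrals refer to $y$. With $\alpha=p-n$, put $\psi_0=0$ and, for $j\ge1$ and in the two cases respectively,
\[
\psi_j=\frac{e^{-x^2/2}H_{j-1}(x)}{2^{j-1/2}\,\Gamma(\frac j2)},\qquad
\psi_j=(-1)^{j-1}\frac{\Gamma(\frac{j+1}2)}{\Gamma(\frac{j+\alpha}2)}\Bigl(\frac x2\Bigr)^{(\alpha+1)/2}e^{-x/2}L^{(\alpha)}_{j-1}(x).
\]
Then $\int\psi_1=1$. The derivative formulas, three-term recurrences and norms of the Hermite and Laguerre polynomials \cite[Chapter~V]{Szego} read
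\begin{equation}\label{eq:rec}
\psi_{j+1}-\psi_{j-1}=-\kappa_j\psi_j',\qquad\psi_{j+1}+\psi_{j-1}=\kappa_jX_j\psi_j,\qquad 2\kappa_j\int\psi_i\psi_j=\delta_{ij}.
\end{equation}
In the Gaussian case $X_j=x$ and $\kappa_j=\Gamma(\frac j2)/\Gamma(\frac{j+1}2)$. In the Laguerre case $X_j=\frac12(x-2j-\alpha+1)$, and $\kappa_j$ has the additional factor $\Gamma(\frac{j+\alpha}2)/\Gamma(\frac{j+\alpha+1}2)$.

Write $(f\wedge g)(u,v)=f(u)g(v)-g(u)f(v)$ and set
\begin{equation}\label{eq:D}
\chi_n=\tfrac12(\psi_{n+1}+\psi_{n-1}),\qquad D_n(u,v)=\int_0^\infty(\psi_n'\wedge\chi_n)(u+r,v+r)\,dr.
\end{equation}
The bordered Pfaffian $\Pf_k$ and the ordered integral $I$ are defined in Appendix~\ref{app:cl}.

\begin{Lemma}\label{lem:pf}
With $y$ the coordinate of $x$,
\begin{equation}\label{eq:pf}
Z_n(x;\eta)=\sum_{k\ge0}(-\eta)^k\int_{u_1>\dots>u_k>y}\Pf_k\bigl[D_n(u_i,u_j);\psi_n(u_i)\bigr]\,du.
\end{equation}
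The terms with $k>n$ vanish.
\end{Lemma}

\begin{proof}
Let $\vartheta_j=\psi_j+\psi_{j-1}$, so that $\vartheta_{j+1}-\vartheta_j=-\kappa_j\psi_j'$. By \eqref{eq:rec} we have $I(\vartheta_j)=1$ and
\[
I(\vartheta_{j+1},\vartheta_i)-I(\vartheta_j,\vartheta_i)=2\kappa_j\int\psi_j\vartheta_i=\delta_{ij}\qquad(j\ge i).
\]
So $I(\vartheta_j,\vartheta_i)=1$ for $j>i$, and de Bruijn's formula \eqref{eq:dB} gives
\begin{equation}\label{eq:one}
I(\vartheta_{j_1},\dots,\vartheta_{j_r})=1\qquad(j_1>\dots>j_r).
\end{equation}
In particular $\det(\vartheta_{n+1-i}(y_j))_{i,j=1}^n$ is the density of the ordered levels $y_1>\dots>y_n$: it is proportional to that density and has integral $1$.

The coefficient of $(-\eta)^k$ in $Z_n$ is $\E\sum_{i_1<\dots<i_k}\prod_l(-1)^{i_l-1}\mathbf 1_{y_{i_l}>y}$. Put $u_l=y_{i_l}$ and move these columns of the determinant to the front, which costs the sign $\prod_l(-1)^{i_l-l}$. After summation over the $i_l$, the other levels range over all ordered $(n-k)$-tuples. Expand the determinant along its first $k$ columns and use \eqref{eq:one}. The coefficient becomes
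\[
\int_{u_1>\dots>u_k>y}\ \sum_{n\ge j_1>\dots>j_k\ge1}\det\bigl((-1)^{n-j_l}\vartheta_{j_l}(u_i)\bigr)_{i,l=1}^k\,du.
\]
By \eqref{eq:dB} for counting measure, the sum is a Pfaffian with border and kernel
\[
\sum_{j\le n}(-1)^{n-j}\vartheta_j=\psi_n,\qquad \sum_{j<i\le n}(-1)^{i-j}\vartheta_i\wedge\vartheta_j=\sum_{i\le n}\psi_{i-1}\wedge\psi_i.
\]
This kernel vanishes at $+\infty$. By \eqref{eq:rec}, the operator $\partial_u+\partial_v$ maps it to
\[
\sum_{i<n}\psi_i'\wedge(\psi_{i+1}-\psi_{i-1})-\psi_n'\wedge\psi_{n-1}=-\psi_n'\wedge\chi_n.
\]
Hence it equals $D_n$.
\end{proof}

The orthogonal Laguerre ensemble requires $\alpha>-1$, whereas the second line of \eqref{eq:E14} calls for $\alpha=2(p-n)>-2$. The right side of \eqref{eq:pf} is entire in $\alpha$, and we use it to define $Z_n$ for all $\alpha>-2$. Since $E_{4,n}$ is analytic in $p>n-1$, the relations \eqref{eq:E14} then hold on the full parameter range.

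\subsection{The wave functions at the soft edge}
From now on $\mu,\sigma,h,\tau$ carry the index $n-\frac12$. Write $x=\mu+\sigma s$ and
\[
s=S(t)=\frac{e^{\tau ht}-1}{\tau h},
\]
with $S(t)=t$ if $\tau=0$. Then $y=\mu+\sigma t$ in the Gaussian case and $y=\log\mu+\tau ht$ in the Laguerre case. We regard the $\psi_j$ and $\chi_n$ as densities in $t$; that is, we multiply them by the constant $dy/dt$. Formulas \eqref{eq:D} and \eqref{eq:pf} keep their form in the variable $t$. The Hermite and Laguerre differential equations and the second identity in \eqref{eq:rec} become
\begin{equation}\label{eq:ode}
(\partial_t-\tau h/2)^2\psi_n=U\psi_n,\quad U=S(1+hS);\qquad\chi_n=\text{const}\cdot(1+2hS)\psi_n.
\end{equation}

Under the transform $A(z)\mapsto\int_\cC A(z)e^{-tz}[dz]$, the operators $-z$ and $\partial_z$ correspond to $\partial_t$ and $t$. We first solve the transformed version of \eqref{eq:ode} in formal power series in $h$. Call such a series \emph{tame} if its coefficient of $h^j$ is a polynomial over $\Q[\tau]$ of degree at most $2j$ in the $z$-variables.

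\begin{Lemma}\label{lem:formal}
There are an odd series $\varphi=z^3/3+\sum_{j\ge1}\gamma_jh^jz^{2j+3}$ with $\gamma_j\in\Q[\tau]$, and tame series $a,b$ with $a(0)=b(0)=1$, such that $A=ae^\varphi$ and $B=be^\varphi$ satisfy
\[
(z+\tau h/2)^2A=U(\partial_z)A,\qquad B=\mathrm{const}\cdot\bigl(1+2hS(\partial_z)\bigr)A.
\]
Moreover,
\begin{equation}\label{eq:wr}
a(z)b(-z)+a(-z)b(z)=2.
\end{equation}
\end{Lemma}

\begin{proof}
We have $U(t)=t+\sum_{r\ge1}U_rh^rt^{r+1}$ with $U_r\in\Q[\tau]$. The equation for $Y=A'/A$ is
\[
Y=(z+\tau h/2)^2-\sum_{r\ge1}U_rh^r(\partial_z+Y)^{r+1}1,
\]
and it determines $Y$ order by order in $h$. By induction, $Y$ contains only monomials $h^jz^l$ with $l-2j\in\{2,-1,-4,\dots\}$. Those with $l-2j=2$ make up $\varphi'$. The others, integrated from $0$, give the tame series $\log a$. Let $\tilde B=(1+2hS(\partial_z))A$. Then $\tilde B/A$ is a combination of the tame series $h^r(\partial_z+Y)^r1$, and we take $B=\tilde B/\tilde B(0)$.

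For \eqref{eq:wr}, note that $1+\tau hS(\partial_z)$ is the shift by $\tau h$, and that $(1+2hS)^2=1+4hU$. So the column $v=(A,\tilde B)^{\mathsf T}$ satisfies $v(z+\tau h)=G(z)v(z)$, where
\[
G(z)=\Bigl(1-\frac\tau2\Bigr)\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac\tau2\begin{pmatrix}0&1\\1+4h(z+\tau h/2)^2&0\end{pmatrix}=G(-z-\tau h).
\]
With $J=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ we have $G^{\mathsf T}J=JG$. Hence $v(z)^{\mathsf T}Jv(-z)\in\Q[\tau,z][[h]]$ is invariant under $z\mapsto z+\tau h$. Such a series is independent of $z$, as one sees from the lowest power of $h$ whose coefficient would depend on $z$. Evaluation at $z=0$ gives \eqref{eq:wr}. Since $\tau$ was an indeterminate, the case $\tau=0$ is included.
\end{proof}

Let $\mathcal A_m(t)$ and $\mathcal B_m(t)$ be the transforms of $A$ and $B$, truncated after the power $h^m$. They belong to the span $\mathcal V$ of $\Ai,\Ai',\Ai'',\dots$.

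\begin{Lemma}\label{lem:wave}
For every $m\ge0$ and $c\ge1$, as $n\to\infty$,
\begin{equation}\label{eq:wave}
2\psi_n=\mathcal A_m+h^{m+1}O(e^{-ct}),\qquad2\chi_n=\mathcal B_m+h^{m+1}O(e^{-ct}),
\end{equation}
and also $\psi_n,\chi_n=O(e^{-cS(t)})$. These estimates are uniform for $t\ge t_0$ and $\alpha>-2$, and they may be differentiated repeatedly in $t$.
\end{Lemma}

\begin{proof}
\emph{Step 1: The expansion up to a factor.}
Take $m\ge1$. The function $g=2e^{-\tau ht/2}\psi_n$ solves $g''=Ug$ and vanishes at $+\infty$. The function $g_m=e^{-\tau ht/2}\mathcal A_m$ solves the same equation up to a residual $h^{m+1}O(e^{-ct})$, and this estimate may be differentiated. The reason is that the derivatives of $U$ in $h$ and $t$ grow at most exponentially in $t$, while the elements of $\mathcal V$ decay faster than any exponential.

For $t\ge t_1=2c^2$ we have $U\ge t\ge c^2+1$. So the maximum principle holds for $U-\partial_t^2$ on $[t_1,\infty)$, and in particular $g(t_1)\ne0$. Put $\varrho_n=g(t_1)/g_m(t_1)$. The difference $g/\varrho_n-g_m$ vanishes at $t_1$ and at $\infty$. Since $(U-\partial_t^2)e^{-ct}\ge e^{-ct}$, this difference is $h^{m+1}O(e^{-ct})$ on $[t_1,\infty)$.

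The equation then bounds its second derivative, interpolation the first, and differentiation of the equation the higher ones. Each step loses at most a factor $e^t$, which we absorb by starting from a larger $c$. Gronwall's inequality extends the bounds to $[t_0,t_1]$. With the last relation in \eqref{eq:ode} we get, for some number $\tilde\varrho_n$,
\begin{equation}\label{eq:rho}
2\psi_n=\varrho_n\bigl(\mathcal A_m+h^{m+1}O(e^{-ct})\bigr),\qquad2\chi_n=\tilde\varrho_n\bigl(\mathcal B_m+h^{m+1}O(e^{-ct})\bigr).
\end{equation}

\emph{Step 2: The factor.}
The derivatives of $\Ai$ are linearly independent, because $\Ai$ is not an exponential polynomial. So the coefficient of $\Ai$ is a linear functional $\ell$ on $\mathcal V$. It vanishes on $\partial_t\mathcal V$, and $\ell(\mathcal A_m)=\ell(\mathcal B_m)=1$ because $A(0)=B(0)=1$. By the Airy equation, $t\mathcal V\subset\mathcal V$.

Replace $n$ by $n\pm1$, keeping $\alpha$. This replaces $t$ by $t+\lambda(t)$, where $\lambda$ is affine with coefficients $O(h^{1/2})$, uniformly in $\alpha$. Indeed, at fixed $\alpha$, the $n$-derivative of the centre ($\mu$ or $\log\mu$) is $2h^{1/2}$ times the scale ($\sigma$ or $\tau h$), and the logarithmic $n$-derivative of the scale is $O(1/n)$. On $0\le t\le1$ a density $f\in\mathcal V$ turns into
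\[
(1+\lambda')f(t+\lambda)=f+\partial_t\sum_{i=1}^{2m+1}\frac{\lambda^if^{(i-1)}}{i!}+O(h^{m+1}),
\]
and the added sum does not change $\ell$. In the variable $t$ that belongs to $n$, we therefore have
\[
2\psi_{n\pm1}=\varrho_{n\pm1}\bigl(f_\pm+O(h^{m+1})\bigr),\qquad\ell(f_\pm)=1,
\]
with $f_\pm$ bounded in a fixed finite-dimensional subspace of $\mathcal V$. On that subspace $\ell$ is bounded in terms of the maximum norm on $[0,1]$.

Now $\psi_{n+1}-\psi_{n-1}$ is a multiple of $\psi_n'$, and $\psi_{n+1}+\psi_{n-1}=2\chi_n$. Put $\Lambda=|\varrho_{n+1}|+|\varrho_{n-1}|$. By \eqref{eq:rho}, these two functions are multiples of $\mathcal A_m'+O(h^{m+1})$ and of $\mathcal B_m+O(h^{m+1})$. The multipliers are $O(\Lambda)$, since the functions themselves are $O(\Lambda)$ on $[0,1]$. Applying $\ell$ gives
\[
\varrho_{n+1}-\varrho_{n-1}=O(\Lambda h^{m+1}),\qquad\varrho_{n+1}+\varrho_{n-1}=2\tilde\varrho_n+O(\Lambda h^{m+1}).
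\]
Thus $\varrho_n/\varrho_{n+2}=1+O(n^{-2(m+1)/3})$, uniformly in $\alpha$.

For each fixed $\alpha$, the Plancherel--Rotach formulas \eqref{eq:PR} and Stirling's formula give $2\psi_n(t_1)\to\Ai(t_1)$, that is, $\varrho_n\to1$. Consequently
\[
\varrho_n=\prod_{l\ge0}\frac{\varrho_{n+2l}}{\varrho_{n+2l+2}}=1+O(h^{m-1/2}),
\]
and this bound is again uniform in $\alpha$. The same estimate follows for $\tilde\varrho_n$. Using $m+2$ in place of $m$ proves \eqref{eq:wave}.

\emph{Step 3: The tail.}
If $t\ge t_1$ and $h\le1/(2c^2)$, then $U\ge c^2(1+hS)^2\ge c^2S'^2$. As $S''\ge0$, this gives $(U-\partial_t^2)e^{-cS}\ge0$, and the maximum principle yields $g=O(e^{-cS})$. To pass to $\psi_n$, $\chi_n$ and their derivatives, use $g'=-\int_t^\infty Ug$ and \eqref{eq:ode}. This costs only powers of $S$, which a larger $c$ absorbs.
\end{proof}

\subsection{The linear form}
By \eqref{eq:D} and Lemma~\ref{lem:wave}, the expansion of $D_n$ is the double transform of
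\begin{equation}\label{eq:d}
-\tfrac14e^{\varphi(z)+\varphi(w)}d(z,w),\qquad d(z,w)=\frac{z\,a(z)b(w)-w\,a(w)b(z)}{z+w}.
\end{equation}
At $h=0$ we have $a=b=1$, and then Schur's formula \eqref{eq:cauchy} says that $\Pf_k[d(z_i,z_j);a(z_i)]$ equals $\Pi_k=\prod_{i<j}(z_i-z_j)/(z_i+z_j)$. In this subsection $T_l=\sum_{i=1}^kz_i^l$.

\begin{Lemma}\label{lem:R}
There are polynomials $R_j\in\Q[\tau][T_1,T_3,\dots]$, of degree at most $2j$ and without constant term, such that for all $k$
\[
\Pf_k\bigl[d(z_i,z_l);a(z_i)\bigr]=\Bigl(1+\sum_{j\ge1}h^jR_j\Bigr)\Pi_k.
\]
\end{Lemma}

\begin{proof}
Let $R^{(k)}$ be the Pfaffian divided by $\Pi_k$. After multiplication by $\prod_{i<l}(z_i+z_l)$, the coefficient of $h^j$ in the Pfaffian is an antisymmetric polynomial of degree at most $2j+\binom k2$. It is divisible by the Vandermonde determinant, so $R^{(k)}$ is symmetric and tame. With $\mathbf z=(z_1,\dots,z_k)$ we have
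\[
R^{(k+2)}(\mathbf z,u,-u)=R^{(k)}(\mathbf z)\quad(k\text{ even}),\qquad R^{(k+1)}(\mathbf z,0)=R^{(k)}(\mathbf z)\quad(\text{all }k).
\]
The first identity follows by comparing residues at $z_{k+2}=-z_{k+1}$: by \eqref{eq:wr}, the residue of $d$ there does not depend on $h$. The second holds for odd $k$ because $d(z,0)=a(z)$. For even $k$ it then follows from the first with $u=0$.

By the second identity, the coefficients of $h^j$ in all the $R^{(k)}$ come from one symmetric function of degree at most $2j$, that is, from one polynomial $R_j(T_1,T_2,\dots,T_{2j})$. Its constant term vanishes since $R^{(0)}=1$. Appending $j$ pairs $(u_i,-u_i)$ to $\mathbf z$ changes $T_2,T_4,\dots,T_{2j}$ by arbitrary amounts, but changes neither the odd power sums nor $R_j$. So $R_j$ involves only odd power sums.
\end{proof}

\begin{Theorem}\label{thm:Z}
There are polynomials $P_{1,j,k}\in\Q[s,\tau]$ such that, for every $m\ge0$,
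\[
Z_n(\mu+\sigma s;\eta)=\Phi(s;\eta)+\sum_{j=1}^mh^j\sum_{k=1}^{2j}P_{1,j,k}(s,\tau)\,\partial_s^k\Phi(s;\eta)+h^{m+1}O(e^{-2s}).
\]
This holds as $n\to\infty$, uniformly for $s\ge s_0$, bounded complex $\eta$ and $\alpha>-2$, and it may be differentiated repeatedly in $s$.
\end{Theorem}

\begin{proof}
\emph{Step 1: Expanding the series.}
Insert \eqref{eq:wave} into \eqref{eq:D} and \eqref{eq:pf}. The $k$-th Pfaffian has at most $\sqrt{(k+1)!}$ terms. Each has an expansion with remainder at most $C^kh^{m+1}\prod_ie^{-cu_i}$, and the ordered integration gains a factor $1/k!$. So we may expand term by term, with total remainder $h^{m+1}O(e^{-ct})$. After the substitution $u_i\mapsto u_i+t$, the same argument applies to the $t$-derivatives, each of which costs a factor $O(k)$.

To compute the terms, use \eqref{eq:d}. As a series in $h$, the $k$-th Pfaffian is
\[
\frac{(-1)^{\lfloor k/2\rfloor}}{2^k\,k!}\int_{\cC^k}\Pf_k\bigl[d(z_i,z_j);a(z_i)\bigr]\det(e^{-z_iu_j})\prod_ie^{\varphi(z_i)}\,[dz].
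\]
By \eqref{eq:dB} and \eqref{eq:cauchy},
\[
\int_{u_1>\dots>u_k>t}\det(e^{-z_iu_j})\,du=(-1)^{\lfloor k/2\rfloor}\,\Pi_k\prod_i\frac{e^{-tz_i}}{z_i},\qquad
\Pi_k^2\prod_i\frac1{2z_i}=\det\Bigl(\frac1{z_i+z_j}\Bigr).
\]
We therefore define, for $Q\in\Q[T_1,T_3,\dots]$,
\[
\br Q=\sum_{k\ge0}\frac{(-\eta)^k}{k!}\int_{\cC^k}Q\,e^{T_3/3-tT_1}\det\Bigl(\frac1{z_i+z_j}\Bigr)[dz].
\]
The series converges by Hadamard's inequality. By Lemma~\ref{lem:R}, the coefficient of $h^j$ in $Z_n$, at fixed $t$, is $\br{Q_j}$, where
\[
\sum_{j\ge0}h^jQ_j=\Bigl(1+\sum_{j\ge1}h^jR_j\Bigr)\exp\sum_{j\ge1}\gamma_jh^jT_{2j+3}.
\]
For $j\ge1$ the monomials of $Q_j$ are nonconstant and have weight at most $2j$.

Also $\br1=\Phi(t;\eta)$. This follows by inserting $V_{\Ai}(x,y)=\frac12\int_\cC e^{z^3/3-z(x+y)/2}[dz]$ into the Fredholm series and using $\frac12\int_t^\infty e^{-(z+w)x/2}dx=e^{-t(z+w)/2}/(z+w)$.

\emph{Step 2: Integration by parts.}
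For even $r\ge0$, apply $\sum_i\partial_{z_i}z_i^{r+1}$ to the integrand of $\br Q$, with the determinant written as $\Pi_k^2\prod_i(2z_i)^{-1}$. Since
\[
\frac{z^{r+1}-w^{r+1}}{z-w}-\frac{z^{r+1}+w^{r+1}}{z+w}=2\sum_{0<l<r,\ l\text{ odd}}z^lw^{r-l},
\]
the factor $\Pi_k^2$ contributes $2\sum_{l\text{ odd}}T_lT_{r-l}-r\sum_iz_i^r$. The powers $z_i^{r+1}/z_i$ contribute $r\sum_iz_i^r$. This proves the odd version of \eqref{eq:loop}, with $\theta=2$ and with $t$ in place of $s$. Lemma~\ref{lem:red} now gives an expansion of the asserted form in the variable $t$, with remainder $h^{m+1}O(e^{-ct})$ for every $c$.

\emph{Step 3: Returning to $s$.}
We have $t=\int_0^s(1+\tau hu)^{-1}du$. For $s_0\le s\le1/h$ this gives $t\ge s/2-O(1)$, and the derivatives of $t$ in $h$ and $s$ are polynomially bounded in $s$. The same is true with any smaller value in place of $h$. Moreover, $\Phi-1$ and its derivatives decay faster than any exponential. So we may re-expand in $h$ at fixed $s$, with remainder $h^{m+1}O(e^{-2s})$. Since $t-s\in h\,\Q[s,\tau][[h]]$, each additional derivative of $\Phi$ comes with at least one more power of $h$, and the form of the terms is preserved.

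For $s\ge1/h$, insert the tail bound of Lemma~\ref{lem:wave} into \eqref{eq:D} and \eqref{eq:pf}, and use $S(t+r)\ge S(t)+r$. This gives $Z_n-1=O(e^{-3s})$, with all $s$-derivatives. The truncated expansion minus $1$ obeys the same bound, and $e^{-s}=O(h^{m+1})$ in this range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta=1,4$]
Insert Theorem~\ref{thm:Z} into \eqref{eq:E14} and compare with \eqref{eq:F14}, noting that $(2n+1)-\frac12=2n+\frac12$. The remainder in Theorem~\ref{thm:Z} is entire in $\eta$. By the maximum modulus principle, dividing its odd part by $\eta$ preserves the bound. We obtain \eqref{eq:main} with the same polynomials for $\beta=1$ and $\beta=4$. The new remainders are entire in $\xi$, so Cauchy's estimates cover the $\xi$-derivatives.
\end{proof}

\begin{Remark}
At first order, $\gamma_1=-(2+\tau)/10$, $a=1-hz^2+\cdots$ and $b=1+hz^2+\cdots$, so that $R_1=-T_1^2$. Equation \eqref{eq:loop} gives $\br{T_5}=-t^2\Phi'-2\Phi''$. With $t=s-\frac12\tau hs^2+\cdots$, the first correction is
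\[
\frac{1-2\tau}5s^2\Phi'+\frac{\tau-3}5\Phi'',
\]
as in \cite[Table~2]{B3}. Theorem~\ref{thm:Z} proves Hypotheses~I and~II of \cite{B3}, with differentiation near $\xi=0$ understood in the variable $\xi^{1/2}$. The other entries of that table were computed from these hypotheses, and so they now hold unconditionally.
\end{Remark}

\appendix

\section{The matrix ensembles}\label{app:ens}
The $n$ levels have joint density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_iw_\beta(x_i)$, where
\[
w_\beta(x)=e^{-c_\beta x^2}\quad\text{(Gaussian)},\qquad w_\beta(x)=x^{\beta(p-n+1)/2-1}e^{-c_\beta x},\quad x>0\quad\text{(Laguerre)}.
\]
Here $c_1=\frac12$, $c_2=c_4=1$, and $p>n-1$ is real. Forrester and Rains \cite{FR} proved that the second, fourth, \dots, $2n$-th largest levels of the orthogonal ensemble with parameters $(2n+1,2p+1)$ are jointly distributed as the symplectic ensemble with parameters $(n,p)$. The same holds, without $p$, in the Gaussian case. Thus the symplectic count has the law of $\lfloor N(x)/2\rfloor$, where $N(x)$ is the orthogonal count.

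\section{Classical formulas}\label{app:cl}
Let $(d_{ij})$ be an antisymmetric $k\times k$ matrix and $(v_i)$ a vector. For even $k$, we write $\Pf_k[d_{ij};v_i]$ for the Pfaffian of $(d_{ij})$. For odd $k$, it denotes the Pfaffian of the antisymmetric matrix obtained by adjoining $v$ as a last column. We set $\Pf_0=1$.

Given a measure on the real line and integrable functions $g_i$, let
\[
I(g_1,\dots,g_k)=\int_{y_1>\dots>y_k}\det\bigl(g_i(y_j)\bigr).
\]
De Bruijn's formula \cite{dB}, which we use for Lebesgue measure and for counting measure, is
\begin{equation}\label{eq:dB}
I(g_1,\dots,g_k)=\Pf_k\bigl[I(g_i,g_j);I(g_i)\bigr].
\end{equation}
The formulas of Cauchy and Schur \cite[Sections~I.4 and III.8]{Mac} are
\begin{equation}\label{eq:cauchy}
\det\Bigl(\frac1{z_i+w_j}\Bigr)=\frac{\prod_{i<j}(z_i-z_j)(w_i-w_j)}{\prod_{i,j}(z_i+w_j)},\qquad
\Pf_k\Bigl[\frac{z_i-z_j}{z_i+z_j};1\Bigr]=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}.
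\end{equation}
Of the Plancherel--Rotach formulas \cite[Theorems~8.22.8 and 8.22.9]{Szego} we need only the leading terms. For fixed real $\alpha$, uniformly for bounded $s$,
\begin{equation}\label{eq:PR}
\begin{aligned}
e^{-x^2/2}H_n(x)&=\pi^{1/4}2^{n/2+1/4}\sqrt{n!}\;n^{-1/12}\bigl(\Ai(s)+o(1)\bigr),& x&=\sqrt{2n}+2^{-1/2}n^{-1/6}s,\\
e^{-x/2}L_n^{(\alpha)}(x)&=(-1)^n2^{-\alpha-1/3}n^{-1/3}\bigl(\Ai(s)+o(1)\bigr),& x&=4n+2^{4/3}n^{1/3}s.
\end{aligned}
\end{equation}

\end{document}
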